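\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the Stephen--Yaskin inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the centroid of a convex body $K\subset\R^n$ is the origin, that $E$ is a subspace of dimension $k$, and that $1\leq i\leq k<n$. Stephen and Yaskin proved the sharp inequality
\[
V_i(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}V_i\big((K-x)\cap E\big)
\]
for intrinsic volumes, together with its counterpart for dual volumes. Their argument depends on Gr\"unbaum's inequality for sections. We give a short proof, sharpness included, from the inequalities of Brunn--Minkowski and Jensen and the formulas of Kubota. A few more lines give Gr\"unbaum's inequality for sections itself, and its extension to dual volumes, in a stronger form.
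\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K\subset\R^n$ is a convex body, that is, a compact convex set with interior points. We call $K$ \emph{centred} if its centroid $\vol_n(K)^{-1}\int_K x\,dx$ is the origin $o$. A section of a centred body through $o$ cannot be much smaller than any parallel section: for each $E$ in the Grassmannian $G(n,k)$ of $k$-dimensional subspaces,
\begin{align}\label{Frad}
\vol_k(K\cap E)\geq\left(\frac{k+1}{n+1}\right)^k\max_{x\in K}\vol_k\big((K-x)\cap E\big).
\end{align}
This is a theorem of Fradelizi \cite{F}. It confirmed a conjecture of Makai and Martini \cite{MM}, who had treated lines and hyperplanes.

Stephen and Yaskin \cite{SY} extended (\ref{Frad}) in two directions, and our aim is to give a simple proof of their results. The first concerns the intrinsic volumes $V_i(L)$ of a compact convex set $L\subset\R^n$. These are determined by
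\[
\vol_n(L+tB_2^n)=\sum_{i=0}^n\kappa_{n-i}V_i(L)\,t^{n-i},\qquad t\geq0,
\]
where $\kappa_m$ is the volume of the Euclidean unit ball $B_2^m$.

\begin{thm}[\cite{SY}]\label{T1}
If $1\leq i\leq k<n$, then every centred convex body $K\subset\R^n$ and every $E\in G(n,k)$ satisfy
\begin{align}\label{main1}
V_i(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}V_i\big((K-x)\cap E\big).
\end{align}
For no $i,k,n$ can the constant be increased.
\end{thm}

The second extension concerns dual volumes, which we always compute inside $E$. If $L\subset E$ is compact and convex and $o\in L$, put $\rho_L(u)=\max\{a\geq0: au\in L\}$ and
\[
\widetilde V_i(L)=\frac1k\int_{S^{n-1}\cap E}\rho_L(u)^i\,du .
\]
The origin may lie on the boundary of $L$. Background on $V_i$ and $\widetilde V_i$ can be found in \cite{Ga}.

\begin{thm}[\cite{SY}]\label{T2}
Under the hypotheses of Theorem \ref{T1},
\begin{align}\label{main2}
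\widetilde V_i(K\cap E)\geq\left(\frac{i+1}{n+1}\right)^i\max_{x\in K}\widetilde V_i\big((K-x)\cap E\big).
\end{align}
For no $i,k,n$ can the constant be increased.
\end{thm}

In \cite{SY} both theorems are derived, by comparison with an auxiliary cone, from Gr\"unbaum's inequality for sections. Writing $\xi^+=\{x:\langle x,\xi\rangle\geq0\}$, this inequality says that a centred $K$ satisfies
\begin{align}\label{Gsec}
\vol_k(K\cap E\cap\xi^+)\geq\left(\frac{k}{n+1}\right)^k\vol_k(K\cap E),\qquad \xi\in S^{n-1}\cap E.
\end{align}
Gr\"unbaum \cite{Gr} proved the case $k=n$. The general case is due to Myroshnychenko, Stephen and Zhang \cite{MSZ}, who obtained it from a functional inequality proved by successive reductions to an extremal function. It was preceded by the results of \cite{FMY,MNRY}, and by the version of Stephen and Zhang \cite{SZ} in which the orthogonal projection $K|E$ takes the place of $K\cap E$.

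Our proof assumes neither (\ref{Frad}) nor (\ref{Gsec}), and involves no comparison with an extremal body. Its one estimate is Proposition \ref{mean}, an averaged form of (\ref{Frad}) which follows from a change of variables. We apply it to the $i$-dimensional subspaces of $E$, rather than to $E$, and Theorems \ref{T1} and \ref{T2} follow by integration. The same estimate proves (\ref{Gsec}) and strengthens the remaining theorem of \cite{SY}.

\begin{thm}\label{T3}
If $1\leq i\leq k\leq n$, then every centred convex body $K\subset\R^n$, every $E\in G(n,k)$ and every $\xi\in S^{n-1}\cap E$ satisfy
\begin{align}
\widetilde V_i(K\cap E\cap\xi^+)&\geq\left(\frac{i}{n+1}\right)^i\max_{x\in K}\widetilde V_i\big((K-x)\cap E\big),\label{main3}\\
\widetilde V_i\big((K|E)\cap\xi^+\big)&\geq\left(\frac{i}{n+1}\right)^i\max_{x\in K}\widetilde V_i\big((K-x)|E\big).\label{main4}
\end{align}
Neither constant can be increased, even if the maximum is replaced by the value at $x=o$.
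\end{thm}

\begin{rem*}
With $x=o$ on the right, this is Theorem 3 of \cite{SY}. Taking also $i=k$ recovers (\ref{Gsec}) and the inequality of \cite{SZ}.
\end{rem*}

Several of the ingredients are known. We claim no novelty for Proposition \ref{mean}: the use of Jensen's inequality for (\ref{Frad}) goes back to \cite{F}, and the dilation step is the analogue for concave functions of an argument of Bobkov and Madiman \cite[Section IV]{BM}. From \cite{SY} we keep the use of Kubota's formulas and the symmetrization that turns a projection into a section. Our extremal examples are those of \cite{SY} with simplices in place of balls; see also \cite[Section 3]{FMY}. Proposition \ref{half} applies, fibre by fibre, the computation by which Fradelizi, Langharst, Liu, Mar\'in Sola and Tang \cite{FLLMT} prove the case $k=n$ of (\ref{Gsec}). Concavity properties of tail integrals over parallel fibres are also used in \cite{MSZ}.

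Section 2 contains the tools and the main estimate. Sections 3, 4 and 5 treat Theorems \ref{T1}, \ref{T2} and \ref{T3} in turn.

\section{Preliminaries}

Let $G(E,i)$ be the set of $i$-dimensional subspaces of $E\in G(n,k)$, with its invariant probability measure $dF$. For a compact convex set $L\subset E$, Kubota's formula \cite[Appendix A]{Ga} reads
\begin{align}\label{Kubota}
V_i(L)=\binom{k}{i}\frac{\kappa_k}{\kappa_i\kappa_{k-i}}\int_{G(E,i)}\vol_i(L|F)\,dF .
\end{align}
If $o\in L$, then polar coordinates give the dual formula
\begin{align}\label{dualKubota}
\widetilde V_i(L)=\frac{\kappa_k}{\kappa_i}\int_{G(E,i)}\vol_i(L\cap F)\,dF=\frac ik\int_L|x|^{i-k}\,dx .
\end{align}

We use the Brunn--Minkowski inequality in the following form. If $C$ is a closed convex subset of some $F\in G(n,i)$, then
\begin{align}\label{Brunn}
x\mapsto\vol_i\big((K-x)\cap C\big)^{1/i}\quad\text{is concave on } K-C .
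\end{align}
Indeed, for $x\in K-C$ the sets $L_x=(K-x)\cap C$ are non-empty, and $L_{(1-t)x+ty}\supset(1-t)L_x+tL_y$ for $0\leq t\leq1$. By compactness, the function is also upper semicontinuous.

For a subspace $H$ of codimension $m\geq1$, the Schwarz symmetral of $K$ about $H$ is
\[
K_H=\big\{w+z:\ w\in K|H,\ z\in H^\perp,\ \kappa_m|z|^m\leq\vol_m\big((K-w)\cap H^\perp\big)\big\}.
\]
For $H=\R^n$ put $K_H=K$. By (\ref{Brunn}), $K_H$ is a convex body, and clearly
\begin{align}\label{sym}
K_H\cap H=K|H .
\end{align}
The fibres of $K_H$ over $H$ are symmetric about $H$ and have the same volumes as those of $K$. Hence $K_H$ is centred whenever $K$ is.

Here is the main estimate.

\begin{prop}\label{mean}
Let $K\subset\R^n$ be a centred convex body, let $F\in G(n,i)$ with $1\leq i\leq n$, and put $f(x)=\vol_i\big((K-x)\cap F\big)^{1/i}$. Then
\[
f(o)\ \geq\ \frac1{\vol_n(K)}\int_K f\ \geq\ \frac{i+1}{n+1}\,\max_K f .
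\]
\end{prop}

\begin{proof}
By (\ref{Brunn}), $f$ is concave on $K+F$, so the first inequality is Jensen's. For the second we may assume $i<n$, since otherwise $f$ is constant. As $f$ is invariant under translations along $F$, we have $M:=\max_Kf=f(y_0)$ for some $y_0$ in $D:=K|F^\perp$. For $y\in D$ and $t\geq0$, concavity gives
\[
f(y)+tM\leq(1+t)\,f\left(\frac{y+ty_0}{1+t}\right).
\]
Raise this to the power $i+1$ and integrate over $D$. The map $y\mapsto(y+ty_0)/(1+t)$ sends $D$ into itself and has Jacobian $(1+t)^{-(n-i)}$, so
\[
\int_D(f+tM)^{i+1}\leq(1+t)^{n+1}\int_Df^{i+1}.
\]
The two sides are polynomials in $t$ which agree at $t=0$. Comparing their derivatives there, we get
\[
(i+1)M\int_Df^i\leq(n+1)\int_Df^{i+1}.
\]
By Fubini's theorem, $\int_Df^i=\vol_n(K)$ and $\int_Df^{i+1}=\int_Kf$.
\end{proof}

One family of simplices will show that all the constants are sharp. Fix $\xi\in S^{n-1}$ and a subspace $U\subset\xi^\perp$ of dimension $j\geq0$. Choose a $j$-dimensional simplex $A\subset U$ and an $(n-j-1)$-dimensional simplex $B\subset U^\perp\cap\xi^\perp$, each with vertices summing to $o$. For $R>0$ let
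\begin{align}\label{simplex}
S_R=\conv\big(A-(1-\lambda)\xi,\ RB+\lambda\xi\big),\qquad\lambda=\frac{j+1}{n+1}.
\end{align}
This is an $n$-dimensional simplex. It is centred, because the sum of its vertices is $\big((n-j)\lambda-(j+1)(1-\lambda)\big)\xi=o$.

\section{Intrinsic Volumes of Sections}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $F\in G(E,i)$ and put $H=F\oplus E^\perp$. Every set $L\subset\R^n$ satisfies $(L\cap E)|F=(L|H)\cap F$, since both sides consist of the $u\in F$ for which $u+(E\cap F^\perp)$ meets $L$. Together with (\ref{sym}), this shows that for $x\in K$
\[
\big((K-x)\cap E\big)|F=(K_H-x')\cap F,\qquad\text{where } x'=x|H\in K_H .
\]
Proposition \ref{mean}, applied to the centred body $K_H$, therefore gives
\[
\vol_i\big((K\cap E)|F\big)\geq\left(\frac{i+1}{n+1}\right)^i\vol_i\Big(\big((K-x)\cap E\big)|F\Big).
\]
Integrating over $F$ and using (\ref{Kubota}), we obtain (\ref{main1}).

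For sharpness, fix $F\in G(E,i)$ and $\xi\in S^{n-1}\cap E^\perp$, and take $U=F$ in (\ref{simplex}), so that $\lambda=\frac{i+1}{n+1}$. For $0\leq s\leq1$ the point $x_s=(\lambda-s)\xi$ lies in $S_R$, and
\begin{align}\label{slices}
(S_R-x_s)\cap E=sA+(1-s)R\,(B\cap E).
\end{align}
For $s=1$ this section is $A$. For $s=\lambda$ it is $S_R\cap E$, which tends to $\lambda A$ in the Hausdorff metric as $R\to0$. Since $V_i$ is continuous and homogeneous of degree $i$, the ratio $V_i(S_R\cap E)/V_i(A)$ tends to $\lambda^i$.
\end{proof}

\section{Dual Volumes of Sections}

Inequality (\ref{main2}) will be immediate. For its sharpness, and for that of Theorem \ref{T3}, we observe that after a body is stretched orthogonally to $F$, its dual volume is governed by its section by $F$. Given $F\in G(E,i)$ and $R>0$, let $T_R$ be the linear map which is the identity on $F$ and multiplication by $R$ on $F^\perp$.

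\begin{lem}\label{stretch}
Let $L$ and $L'$ be convex bodies in $E$ which contain $o$ and whose interiors in $E$ meet $F$. Then
\[
\lim_{R\to\infty}\frac{\widetilde V_i(T_RL)}{\widetilde V_i(T_RL')}=\frac{\vol_i(L\cap F)}{\vol_i(L'\cap F)} .
\]
\end{lem}

\begin{proof}
There is nothing to prove if $i=k$, so let $m=k-i\geq1$. Write $x\in T_RL$ as $u+z$, with $u\in F$ and $z$ in the $m$-dimensional space $E\cap F^\perp$. Then $u$ stays in the bounded set $L|F$. As $m<k$, the region $|z|\leq1$ contributes $O(1)$ to the integral of $|x|^{-m}$ over $T_RL$. In the region $|z|>1$ we have $|x|^{-m}=|z|^{-m}+O(|z|^{-m-2})$, and the error again contributes $O(1)$. So, with $a(z)=\vol_i\big((L-z)\cap F\big)$, formula (\ref{dualKubota}) gives
\[
\frac ki\,\widetilde V_i(T_RL)=\int_{|z|>1}\frac{a(z/R)}{|z|^m}\,dz+O(1)=\int_{|z|>1/R}\frac{a(z)}{|z|^m}\,dz+O(1).
\]
The function $a$ is bounded and has compact support. It is positive and continuous at $o$, by (\ref{Brunn}) and because $F$ meets the interior of $L$. In polar coordinates, the last integral is therefore asymptotic to $m\kappa_m\vol_i(L\cap F)\log R$. The same argument applies to $L'$.
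\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $x\in K$ and $F\in G(E,i)$, Proposition \ref{mean} gives
\[
\vol_i(K\cap F)\geq\left(\frac{i+1}{n+1}\right)^i\vol_i\big((K-x)\cap F\big).
\]
Integrating over $F$ and using (\ref{dualKubota}), we obtain (\ref{main2}).

For sharpness we return to the sections (\ref{slices}), now with $0<s<1$. They have the form $T_RL_s$, where $L_s=sA+(1-s)(B\cap E)$ is a neighbourhood of $o$ in $E$ and $L_s\cap F=sA$. By Lemma \ref{stretch},
\[
\lim_{R\to\infty}\frac{\widetilde V_i(S_R\cap E)}{\widetilde V_i\big((S_R-x_s)\cap E\big)}=\frac{\vol_i(\lambda A)}{\vol_i(sA)}=\frac1{s^i}\left(\frac{i+1}{n+1}\right)^i .
\]
It remains to let $s\to1$.
\end{proof}

\section{Gr\"unbaum's Inequality for Dual Volumes}

So far we have used only the outer terms in Proposition \ref{mean}. The middle term controls half-sections.

\begin{prop}\label{half}
Let $K\subset\R^n$ be a centred convex body, let $F\in G(n,i)$ with $1\leq i\leq n$, and let $\eta\in S^{n-1}\cap F$. Then
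\[
\vol_i(K\cap F\cap\eta^+)\geq\left(\frac{i}{n+1}\right)^i\max_{x\in K}\vol_i\big((K-x)\cap F\big).
\]
\end{prop}

\begin{proof}
Let $f$ be as in Proposition \ref{mean}, and put $h(x)=\vol_i\big((K-x)\cap F\cap\eta^+\big)^{1/i}$. By (\ref{Brunn}), $h$ is concave on $K$. On a fibre $L=K\cap(y+F)$ of volume $v>0$ we have $f^i=v$ and
\[
h(x)^i=\vol_i\{w\in L:\langle w,\eta\rangle\geq\langle x,\eta\rangle\}.
\]
If $x$ is uniformly distributed in $L$, then $\langle x,\eta\rangle$ has a continuous distribution function, so $h(x)^i$ is uniformly distributed in $[0,v]$. Thus
\[
\int_Lh=\int_0^vt^{1/i}\,dt=\frac{i}{i+1}\int_Lf .
\]
Jensen's inequality, Fubini's theorem and Proposition \ref{mean} now give
\[
h(o)\geq\frac1{\vol_n(K)}\int_Kh=\frac{i}{i+1}\cdot\frac1{\vol_n(K)}\int_Kf\geq\frac{i}{n+1}\max_Kf . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $x\in K$. For almost every $F\in G(E,i)$ we have $\xi|F\neq o$, and then $F\cap\xi^+=F\cap\eta^+$, where $\eta$ is the unit vector along $\xi|F$. By Proposition \ref{half},
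\[
\vol_i(K\cap F\cap\xi^+)\geq\left(\frac{i}{n+1}\right)^i\vol_i\big((K-x)\cap F\big).
\]
Integrating over $F$ and using (\ref{dualKubota}), we obtain (\ref{main3}). In view of (\ref{sym}), inequality (\ref{main4}) follows by applying (\ref{main3}) to the body $K_E$ and the points $x|E\in K_E$.

For sharpness, choose $F\in G(E,i)$ containing $\xi$, and take $U=F\cap\xi^\perp$ in (\ref{simplex}). Now $\lambda=\frac{i}{n+1}$, $B\subset F^\perp$ and $S_R=T_RS_1$. Let $L$ be $S_1\cap E$ or $S_1|E$, so that $T_RL$ is $S_R\cap E$ or $S_R|E$, respectively. The set $L\cap F$ lies between $S_1\cap F$ and $S_1|F$, and both of these equal
\[
C=\conv\big(A-(1-\lambda)\xi,\ \lambda\xi\big).
\]
Hence $L\cap F=C$. The set $C\cap\xi^+$ is the image of $C$ under the homothety with centre $\lambda\xi$ and ratio $\lambda$. Since $T_R$ preserves $\xi^+$, Lemma \ref{stretch} applied to $L\cap\xi^+$ and $L$ yields
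\[
\lim_{R\to\infty}\frac{\widetilde V_i\big((T_RL)\cap\xi^+\big)}{\widetilde V_i(T_RL)}=\frac{\vol_i(C\cap\xi^+)}{\vol_i(C)}=\left(\frac{i}{n+1}\right)^i . \qedhere
\]
\end{proof}

\end{document}
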